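\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{The lag of a strong shift equivalence of positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U$ be a dense subring of $\R$. Boyle, Kim and Roush proved that nonnegative matrices with one nonzero eigenvalue which are strong shift equivalent over $\U$ are strong shift equivalent over $\U_+$. Their proof does not bound the lag. Suppose the matrices have size at most $n$, their $\ell$th powers have rank one, and the equivalence over $\U$ has lag $\ell$. We show that there is an equivalence over $\U_+$ of lag $O(\ell\log^*(n\ell))$, where $\log^*$ is the iterated logarithm and the constant is absolute. This order is optimal for all $\ell\ge2$ and $n\ge\ell^\ell$. The upper bound extends to primitive matrices of positive trace with any number of nonzero eigenvalues, with a condition number inside the $\log^*$.
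\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Williams \cite{Wi} showed that conjugacy of shifts of finite type is strong shift equivalence (SSE) of matrices over $\mathbb Z_+$. Over a ring, SSE is an algebraic relation, whose difference from shift equivalence is described by K-theory \cite{BS}. The difficulty lies in passing from a ring to its nonnegative part. For a dense subring $\U$ of $\R$ one can ask whether this passage is possible, and also how much it increases the lag, that is, the number of elementary equivalences used.

Kim and Roush \cite{KR} attacked the first question by deforming positive matrices along paths. Their method led to the following theorem of Boyle, Kim and Roush \cite[Theorem 6.4]{BKR}: nonnegative matrices of eventual rank one which are SSE over $\U$ are SSE over $\U_+$. The proof cuts a path into short pieces by compactness, and gives no estimate of the lag. Chuysurichay's examples of unbounded lag \cite{Ch} have two nonzero eigenvalues. I know of no earlier general bound for one eigenvalue.

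This paper determines the order of the lag. Write $\log^*x$ for the least $j\ge1$ such that $j$ applications of $\log_2$ bring $x$ down to at most $1$. Suppose $A,B$ are nonnegative, not nilpotent, and of size at most $n$, that $A^\ell,B^\ell$ have rank one, and that $A,B$ are SSE over $\U$ with lag $\ell$. We prove that they are SSE over $\U_+$ with lag
\[
O\big(\ell\log^*(n\ell)\big)
\]
(Theorem \ref{rankone}). The bound depends neither on $\U$, nor on the entries, nor on the sizes of the matrices in the given equivalence. In particular, over a field, a nonnegative $n\times n$ matrix with one nonzero eigenvalue $\lambda$ and with $k$th power of rank one is SSE over $\U_+$ to $(\lambda)$ with lag $O(k\log^*n)$.

The iterated logarithm cannot be removed. For $\ell\ge2$ and $n\ge\ell^\ell$ we construct integer examples which need lag at least $\lfloor\ell/2\rfloor(\log^*n-O(1))$, even over $\R_+$ (Theorem \ref{lower}). For smaller $n$ a gap of a factor $O(\log^*\ell)$ remains (Problem \ref{gap}).

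The upper bound does not require eventual rank one. Theorem \ref{main} gives lag $O(\ell\log^*K)$ for primitive matrices of positive trace, where $K$ bounds $\ell$, the sizes, and two simple condition numbers.

Several ingredients have earlier sources. Polynomial matrices are used as in positive K-theory \cite{BW}. Section \ref{loopsec} is modeled on computations of $K_2$ for dual numbers \cite{vdK}, though it uses no result of K-theory. Hiding a small signed matrix inside a positive one goes back to arguments such as \cite[Lemma 3.5]{BKR}. The markers are those of Krieger \cite{Kr}, built with the coloring method of Cole and Vishkin \cite{CV}. The lower bound uses the argument of Linial and Naor \cite{Li,Na}; see also \cite{AF,HL}. Its examples are finitely dependent Markov chains, and a forerunner is the $1$-dependent chain of \cite{AGK} which is not a $2$-block factor.

The paper is organized as follows. Section \ref{chainsec} collects elementary moves. In Section \ref{loopsec} we make the loops of a real SSE positive. In Section \ref{smallsec} we show that many scaled copies of such an SSE can be made small, and in Section \ref{ringsec} we carry this from $\R$ to $\U$. Section \ref{absorbsec} shows that one positive loop can absorb a small SSE. Section \ref{mainsec} splits $A$ into scaled copies of its powers and a harmless remainder, and proves the general bound. Sections \ref{onesec} and \ref{lowersec} treat one eigenvalue.

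\section{Chains and polynomial matrices}\label{chainsec}

Throughout, $\U$ is a dense unital subring of $\R$, matrices act on row vectors, and inequalities are entrywise. Constants in $O(\cdot)$ are absolute. The \emph{index} of $Z$ is the least $i$ with $\operatorname{rank}Z^i=\operatorname{rank}Z^{i+1}$.

\begin{definition}
A \emph{step} from $RS$ to $SR$ is a pair $(R,S)$. A \emph{chain} of lag $k$ is a sequence of $k$ consecutive steps, that is, an SSE of lag $k$. A step is \emph{good} if $R(i,j)$ and $S(j,i)$ are both positive whenever their product is nonzero. A chain is good, or nonnegative, if all its steps are.
\end{definition}

A \emph{polynomial matrix} is a square matrix $X=\sum_{j\ge1}X_jt^j$. A monomial $wt^j$ in an entry is an edge of weight $w$ and length $j$. A constant matrix $Z$ is identified with $tZ$. Let $\M(X)$ be the cokernel of $I-X$ over $\R[t]$. Then $\M(Z)$ is the eventual range of $Z$, with $t$ acting as $Z^{-1}$. A step $(R,S)$ induces the isomorphism $x\mapsto xR$, and the reversed step induces its inverse times $t^{-1}$. When we say that a chain of lag $O(k)$ \emph{induces} $\phi$, we allow a factor $t^j$ with $|j|=O(k)$.

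A \emph{realization} of $X$ of depth $d$ is a constant matrix $\sm{X_1&b\\c&N}$ such that the graph of $N$ has no path of $d$ edges and $X=tX_1+t^2b(I-tN)^{-1}c$. Subdividing edges gives one. A chain between polynomial matrices means a chain between realizations.

\begin{lemma}\label{realize}
Two realizations of $X$ of depth $d$ are joined by a chain of lag $O(d)$ inducing the identity. It is nonnegative if the realizations are, and good if $X_1$ has nonnegative diagonal.
\end{lemma}

\begin{proof}
Let $\mathcal I$ index $X$ and let $\mathcal H$ index $N$. Define $Z_j$ on blocks $\mathcal I_0=\mathcal I,\mathcal I_1,\dots,\mathcal I_j,\mathcal H$ as follows. It has $I$ from $\mathcal I_a$ to $\mathcal I_{a+1}$, $X_{a+1}$ from $\mathcal I_a$ to $\mathcal I_0$, $bN^j$ from $\mathcal I_j$ to $\mathcal H$, and the given rows on $\mathcal H$. Let $P$ be the identity with extra rows $\mathcal I_{j+1}$, equal to $bN^j$ in the columns $\mathcal H$. Let $Q$ be $Z_j$ with its block $bN^j$ replaced by $I$ into $\mathcal I_{j+1}$. Then $QP=Z_j$ and $PQ=Z_{j+1}$. Nothing enters $\mathcal H$ in $Z_d$, so $\mathcal H$ can be deleted in $d$ rounds of deleting zero columns. The result depends only on $X$ and $d$. In each step the nonzero products $R(u,v)S(v,u)$ are $1\cdot X_1(i,i)$.
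\end{proof}

Write $X\sim_dX'$ if nonnegative realizations of depth $O(d)$ are joined by a nonnegative chain over $\U$ of lag $O(d)$. Suppose $X\ge0$, and all paths with interior in some set of vertices have length $O(d)$. We may \emph{eliminate} that set, replacing these paths by edges. A realization of $X$ also realizes the result $X'$, so $X\sim_dX'$.

\begin{lemma}\label{polystep}
Let $R,S$ have polynomial entries of degree at most $d$, with $S_0=0$. Then $RS$ and $SR$ are joined by a chain of lag $O(d)$ inducing $x\mapsto xR$. It is nonnegative if $R,S$ are, and good if $(R_0,S_1)$ is.
\end{lemma}

\begin{proof}
Put $P=\sm{R_0&I\\I&0}$ and $Q=\sm{S&0\\0&R-R_0}$. Eliminating the second block turns $PQ$ into $RS$ and $QP$ into $SR$. Give each row index of $Q$ a path of new vertices, whose $a$th vertex carries that row of $Q_{a+1}$. This gives a constant matrix $\widehat Q$ for which $(P\oplus I)\widehat Q$ realizes $PQ$ and $\widehat Q(P\oplus I)$ realizes $QP$. This step is good if $(R_0,S_1)$ is. Apply Lemma \ref{realize}.
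\end{proof}

\begin{lemma}[Delay Lemma]\label{delay}
Let $X\ge0$ have rows $tH+c$ on a set $\Lambda$, where $H\geq0$ is a constant matrix on $\Lambda$ and $c\ge0$. Let $b\geq0$ be a part of the edges entering $\Lambda$ from outside. Form $X'$ by replacing $b$ with
\[
b(tH)^j+b\sum_{i<j}(tH)^ic .
\]
Then $X\sim_{j+\deg X}X'$. The transposed statement holds for edges leaving $\Lambda$.
\end{lemma}

We call this \emph{delaying $b$ by $j$}, and call the second term the \emph{bypass}.

\begin{proof}
After subdividing, the edges of $c$ have length one. Add copies $\Lambda_0,\dots,\Lambda_{j-1}$ of $\Lambda=\Lambda_j$. Give $\Lambda_i$ the edges $c$, and the edges $tH$ into $\Lambda_{i+1}$, and redirect $b$ to $\Lambda_0$. Eliminating the copies gives $X'$. On the other hand $\Lambda_{j-1}$ has the same rows as $\Lambda$, so one step merges the two. After $j$ mergers we have $X$.
\end{proof}

\begin{lemma}[after \cite{CV}]\label{color}
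For an alphabet of $n$ letters there are $r=O(\log^*n)$, $r\ge1$, and a coloring $\chi$ of the words of length $r+1$ by $0,\dots,8$, such that exactly the constant words have color $0$, and distinct words $i_0\dots i_r$ and $i_1\dots i_{r+1}$ have different colors.
\end{lemma}

\begin{proof}
Suppose distinct adjacent vertices of a directed graph have different colors, written in binary. Color loops $0$. Color any other edge by the first position where the colors of its ends differ, together with the bit of its initial vertex there. Distinct consecutive edges get different colors, and $q$ colors have become at most $2\lceil\log_2q\rceil+1$. Iterate, starting from the complete graph with loops.
\end{proof}

\section{From a real chain to a good chain}\label{loopsec}

This section proves the following result.

\begin{proposition}\label{good}
Suppose real matrices with nonnegative diagonals and trace $a\ge1/K$ are joined by a real chain of lag $k$, with sizes and absolute values of entries at most $K\geq2$. Then they are joined by a good chain of lag $O(k)$ inducing the same map, with sizes and entries at most $\exp(K^{O(1)})$.
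\end{proposition}

We work with matrices $F=I-X$ for which $X_1$ has nonnegative diagonal. Indices with zero row and column in $X$ may be added by good steps. We call them \emph{fresh}, and reserve one of them, named $0$. All degrees below are $O(1)$. Write $F\approx F'$ if there is a good chain of lag $O(1)$.

Let $\mathbb G$ be the group of invertible matrices over $\R[t]$ with constant term $I$. Call $I+tRS$ \emph{neutral} if $SR=0$ and $R_0(i,j)S_0(j,i)=0$ for all $i,j$. The neutral matrices are closed under inversion, and under conjugation by $\mathbb G$ and by constant diagonal matrices. Write $g\equiv h$ if $g^{-1}h$ is a product of $O(1)$ neutral matrices.

For a column $u$ and a row $v$ on the indices other than $0$, put
\[
e(u,v)=I+t\begin{pmatrix}u\\1\end{pmatrix}\begin{pmatrix}v&-vu\end{pmatrix}\in\mathbb G ,
\]
the last coordinate being $0$. Then $e(u,v)e(u,v')=e(u,v+v')$. Changing $u_i$ at indices where $v_i=0$, or $v_i$ at indices where $u_i=0$, multiplies $e(u,v)$ by a neutral matrix. Right multiplication of $F$ by $e(u,v)$ subtracts $u_iv_i$ from $X_1(i,i)$ and adds $vu$ to $X_1(0,0)$.

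\begin{lemma}\label{multiply}
We have $F\approx Fg$, by a chain inducing $x\mapsto xg$, if either
\begin{enumerate}
\item $g$ is neutral, or
\item $g=e(u,v)$ with $u>0$, $v\ge0$ and $u_iv_i\le X_1(i,i)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{polystep} to $X=\sm{I&R}\sm{X-tRS\\tS}$. The reversed product is $\sm{X-tRS&XR\\tS&0}$, and eliminating the second block gives $I-Fg$.

(2) We have $g=PhP^{-1}$, where $P=\sm{I&u\\0&1}$ and $h=e(0,v)$ is neutral. First multiply by a neutral $h'=e(0,y)$ to arrange $X_1(0,i)=v_i$. The step $(P,P^{-1}X)$ is then good. Multiply by $h$, which makes $X_1(0,i)=0$. For the new $X$ the step $(P^{-1},PX)$ is good, and it leads to $Fh'g$. Finally multiply by the neutral matrix $g^{-1}h'^{-1}g$.
\end{proof}

Products and quotients of vectors in the next lemma are entrywise. If $d$ has no zero entry, put
\[
[c;d]=e(\one,c)^{-1}e(d,c/d).
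\]

\begin{lemma}\label{symbol}
Up to $\equiv$, the element $[c;d]$ depends only on the list of pairs $(c_i,d_i)$, and commutes with $\mathbb G$. Moreover, for every $M\geq1$,
\[
[c;d]\equiv[\,|c|/M;\,d'\,],\qquad d'_i=d_i^{\pm M},
\]
with the sign of the exponent that of $c_i$.
\end{lemma}

\begin{proof}
If the linear term of $g\in\mathbb G$ has zero diagonal, then the three factors in
\[
\begin{pmatrix}g&0\\0&g^{-1}\end{pmatrix}
=\begin{pmatrix}I&g-I\\0&I\end{pmatrix}
\left(I+\begin{pmatrix}I\\I\end{pmatrix}(g^{-1}-I)\begin{pmatrix}-I&I\end{pmatrix}\right)
\begin{pmatrix}I&0\\I-g&I\end{pmatrix}
\]
are neutral. So $g$ is equivalent to a copy of itself on fresh indices. This applies to $[c;d]$. It proves the first assertion, and also invariance under diagonal conjugation. We use three relations.

(i) \emph{Concatenating lists multiplies the symbols.} This follows from the rules for $e$ and commutativity.

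(ii) $[c;dd']\equiv[c;d][c;d']$. Indeed $[c;d]^{-1}[c;dd']$ is a diagonal conjugate of $[c;d']$.

(iii) \emph{Each pair $(c_i,d_i)$ may be replaced by pairs $(c_{ij},d_i)$ with $\sum_jc_{ij}=c_i$.} Let $\tilde c,\tilde d$ be the new vectors. Regard $i$ as one index of its part $P_i$. Let $y_i$ be the restriction of $\tilde c-c$ to $P_i$, which has sum zero, and let $\one_i$ be the indicator column of $P_i$. Put $h=I+t\sum_i\one_iy_i$. Then
\[
e(\tilde d,\tilde c/\tilde d)=e(\tilde d,c/\tilde d)\,h\,
\Big(I+t\sum_i\big(\sm{\tilde d\\1}-d_i\one_i\big)y_i/d_i\Big)\equiv e(d,c/d)\,h ,
\]
because the last factor is neutral. As $h$ does not depend on $d$, we get $[\tilde c;\tilde d]\equiv h^{-1}[c;d]h\equiv[c;d]$.

Now let $\mathbf c$ consist of $M$ copies of $c/M$. By (iii), and one use of (ii),
\[
[c;d]\equiv[\mathbf c;(d,\dots,d)]\equiv[\mathbf c;(\one,d,\dots,d^{M-1})]^{-1}[\mathbf c;(d,d^2,\dots,d^M)].
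\]
By (i), the common terms cancel together and leave $[c/M;d^M]$. Finally $[c;d]\equiv[-c;1/d]$, since both are inverse to $[-c;d]$. Apply this to the negative entries of $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
Let $Z$ be any matrix of trace $a$, with diagonal $z$. If $u_iv_i=z_i$ for all $i$, put $F(Z;u,v)=(I-tZ)e(u,v)$. Its $X_1$ has diagonal $(0,\dots,0,a)$. Identify its cokernel with $\M(Z)$ through $e(u,v)$. At the two ends of the given chain, $I-tZ\approx F(Z;\one,z)$ by Lemma \ref{multiply}(2). It remains to join $F(Z;\one,z)$ to $F(Z';\one,z')$ for one step $(R,S)$ from $Z$ to $Z'$.

Suppose first that $u=Ru'$, $v'=vR$, and $R(i,j)(S-u'v)(j,i)=0$ for all $i,j$. Put
\[
Y=t(S\oplus0)-t\big(I-t(Z'\oplus0)\big)\sm{u'\\1}\sm{v&-a}.
\]
Then $(R\oplus1,Y)$ is a good pair from $F(Z;u,v)$ to $F(Z';u',v')$, and it induces $R$. This applies in three cases:
\begin{enumerate}
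\item $R=V$ is a $0$-$1$ matrix with one $1$ in each row, and $u,u'$ have all entries $1$;
\item $R=U$ is a $0$-$1$ matrix with one $1$ in each column, and $v,v'$ have all entries $1$;
\item $R$ is diagonal, and $u'_iv_i=S(i,i)$ for all $i$.
\end{enumerate}

Write $Z=UDV$, where $D$ lists the entries of $Z$; this is the factorization of \cite{Wi}. Let $w$ be the diagonal of $D$, and let $s$ be the diagonal of $VU$, a $0$-$1$ vector. Cases (2), (3), (1) and the rules for $e$ give
\[
F(Z;z,\one)\approx F(DVU;ws,\one)\approx F(VUD;s,w)\approx F(VUD;\one,ws)\approx F(Z;\one,z).
\]
This induces a power of $t$. So the two normalizations $(z,\one)$ and $(\one,z)$ are interchangeable.

For a general step write $R=UDV$, listing each entry $r$ of $R$ as the two terms $r+K+1$ and $-(K+1)$. Let $d$ be the diagonal of $D$. The matrices $C=DVSU$ and $C'=VSUD$ have a common diagonal $c$. The three cases give
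\[
F(Z;\one,z)\approx F(C;\one,c),\qquad F(C;d,c/d)\approx F(C';\one,c)\approx F(Z';\one,z').
\]
The two matrices built from $C$ differ by the factor $[c;d]$. Choose an even $M=K^{O(1)}$ with $\sum|c_i|\le aM$, and put $c'=|c|/M$. By Lemmas \ref{symbol} and \ref{multiply}(1), we may replace the factor by $[c';d']$ on fresh indices, where $d'>0$. The matrix $F'=F(C;\one,c)e(\one,c')^{-1}$ has nonnegative diagonal $X_1$, equal to $c'$ on those indices. Lemma \ref{multiply}(2) joins $F'$ both to $F(C;\one,c)$ and to $F'e(d',c'/d')$, as required.

Since $1\le|d_i|\le2K+1$, all sizes and entries satisfy the stated bound.
\end{proof}

\section{From a good chain to a small chain}\label{smallsec}

\begin{definition}
\emph{Weights} on an index set are a positive column $\alpha$ and a positive row $\beta$ with $\beta\alpha\le1/4$. Let $Y$ have row weights $(\alpha,\beta)$ and column weights $(\alpha',\beta')$. Define $\|Y\|$ to be the least $\epsilon$ such that $Y=Y^++Y^0$ with
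\[
Y^+\ge0,\qquad Y^+\alpha'\le\epsilon\alpha,\qquad\beta Y^+\le\epsilon\beta',\qquad|Y^0|\le\epsilon\alpha\beta' .
\]
A chain is \emph{$\epsilon$-small} if its index sets have weights for which $\|R_i\|\,\|S_i\|\le\epsilon$ for all $i$.
\end{definition}

This quantity is subadditive, and continuous in $Y$ and the weights. It satisfies
\begin{equation}\label{norm}
|Y|\alpha'\le2\|Y\|\alpha,\qquad\beta|Y|\le2\|Y\|\beta',\qquad\|YY'\|\le3\|Y\|\,\|Y'\| .
\end{equation}
\emph{Rescaling} weights to $(\kappa\alpha,\beta/\kappa)$ multiplies the norms of matrices into that index set by $\kappa$, and divides those of matrices out of it by $\kappa$. Dividing every $\beta$ by $q$ multiplies norms by at most $q$; this provides weights for a direct sum of $q$ terms. Over $\R$, we may multiply the map induced by a small chain by any positive scalar.

A coloring $\psi$ of the indices is \emph{admissible} for $Z$ if the entries of $Z$ between indices of equal color are nonnegative for color $0$, and zero for every other color. Fix $K\geq2$, put $K_1=K^{C\log^*K}$ with $C$ a large constant, and let $N\ge K_1^{C}$. Let $\Delta$ be an $N\times N$ diagonal matrix with diagonal entries in $(0,K/N]$. Choose orthogonal matrices $O_0=I,O_1,\dots,O_{K+20}$ such that for $c\ne c'$,
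\[
|O_c^{\mathsf T}O_{c'}|\le N^{-2/5},\qquad|O_c^{\mathsf T}\Delta O_{c'}|\le KN^{-7/5}.
\]
Independent random choices work, since a coordinate of a random unit vector exceeds $N^{-2/5}$ in absolute value with probability at most $2\exp(-N^{1/5}/2)$. The last nine colors are reserved. Let $Z^\psi$ have blocks $Z(i,j)O_{\psi(i)}^{\mathsf T}\Delta O_{\psi(j)}$. It is conjugate to $Z\otimes\Delta$. The \emph{uniform weights} have all entries of $\alpha$ equal to $1$ and all entries of $\beta$ equal to $1/(4K_1N)$.

\begin{proposition}\label{small}
Let a good chain of lag $k$, with sizes and entries at most $K$, go from $Z$ to $Z'$ and induce $\phi$. Let $\psi,\psi'$ be admissible for $Z,Z'$. Then there is a real $N^{-1/20}$-small chain of lag $O(k\log^*K)$ from $Z^\psi$ to $Z'^{\psi'}$. It has uniform weights at its ends, and induces $\phi\otimes I$ under the conjugacies above.
\end{proposition}

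\begin{proof}
All uncolored matrices below have size at most $K_1$ and entries at most $K$. For an admissible coloring, $\|Z^\psi\|\le K_1^{O(1)}N^{-2/5}$: put the blocks within color $0$ in $Y^+$, and the others in $Y^0$. We use two kinds of move.

\emph{Move 1.} If $R\ge0$ joins only indices of equal color and the colorings are admissible for $S$, then $(R\otimes I,S^\psi)$ is a small step.

\emph{Move 2.} Let $H$ be a set of indices with $Z_{HH}=0$. Let admissible colorings $\psi,\psi'$ differ exactly on $H$. Let $R$ be block diagonal, equal to $O_{\psi(h)}^{\mathsf T}O_{\psi'(h)}$ at $h\in H$ and to $I$ elsewhere. Then $S=R^{-1}Z^\psi$ gives a step from $Z^\psi$ to $Z^{\psi'}$, and every block of $S$ is a block of one of these two matrices. Put $\kappa=N^{3/10}$. Rescale the weights on $H$ by $\kappa$ before this step and by $1/\kappa$ after it. Then $\|R\|=O(K_1)$ and $\|S\|\le K_1^{O(1)}N^{-1/10}$. The steps $(I,Z^\psi)$ and $(I,Z^{\psi'})$ pass from and to the uniform weights, with $\|I\|\le\kappa$. All three steps are $N^{-1/20}$-small. Inserting signs in $R$ also conjugates $Z$ by any diagonal sign matrix which is trivial off $H$.

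Take $r,\chi$ from Lemma \ref{color} for $K^2$ letters. Consider matrices with nonnegative diagonal on words of length $r+1$, supported on the transitions $i_0\dots i_r\to i_1\dots i_{r+1}$. For these $\chi$ is admissible. The indices without a loop fall into nine sets with $Z_{HH}=0$. Nine uses of Move 2 give these sets the reserved colors. So we can pass between any two admissible colorings with $O(1)$ moves, and can conjugate by any signs which are trivial on the indices with loops.

Let $Z^{[r]}$ give the transition above the weight $Z(i_r,i_{r+1})$. Color words by $\psi$ of their last letter. Forgetting the first letter is Move 1, so $r$ moves and a recoloring join $Z^\psi$ to $(Z^{[r]})^\chi$. It remains to join the matrices $(Z^{[r]})^\chi$ across one good step.

Write $R=UDV$, listing the nonzero entries of $R$. The step factors into three good steps, with first factors $U$, $D$ and $V$.

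\emph{The factor $V$.} Here $Z=VS$ and $Z'=SV$, and $V$ defines a map $\pi$ from the letters of $Z$ to those of $Z'$. For $0\le j\le r+1$, use words whose last $j$ letters belong to $Z$ and whose other letters belong to $Z'$. For $j\geq1$ a transition appends a letter with its weight in $Z$, and applies $\pi$ to the letter crossing the boundary. These matrices lead from $Z^{[r]}$ to $Z'^{[r]}$. Consecutive ones differ by a step whose first factor applies $\pi$ to one letter. Color a word by $\chi$ of its full projection. An entry of the second factor within one color has the form $S(\pi i,i)=Z(i,i)\ge0$, and that color is $0$. So these steps are instances of Move 1.

\emph{The factor $D$.} Here $Z=DS$. Let $D$ act on the last letter of a word. Then $Z^{[r]}=DS^{[r]}$ and $Z'^{[r]}=S^{[r]}D$. The diagonal of $S$ is nonnegative, and $D\ge0$ wherever $S$ has a loop. Conjugate by the signs of $D$, and use Move 1 with $|D|$.

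\emph{The factor $U$.} By transposition, the argument for $V$ applies if transitions have weight $Z(i_0,i_1)$. The matrices with weights $Z(i_j,i_{j+1})$ and $Z(i_{j+1},i_{j+2})$ differ by a diagonal step, whose second factor is a $0$-$1$ matrix. It is treated like $D$. So the two conventions are $O(r)$ moves apart.

The last-letter maps commute with the first factors used for $V$ and $D$, and the first-letter maps with those used for $U$. The change of convention contributes $Z^r$, once in each direction. Hence a good step $(R,S)$ yields a chain inducing $R\otimes I$. A leftover power of $Z\otimes I$ is removed by applying the construction to $O(k)$ good steps $(Z,I)$, reversing the result if necessary.
\end{proof}

\section{From small chains over $\R$ to small chains over $\U$}\label{ringsec}

\begin{proposition}\label{transfer}
Let $Z,Z'$ be matrices over $\U$ of index at most $k$. Suppose they are joined by a chain over $\U$, and by a real $\epsilon$-small chain passing through an invertible matrix $Z^\circ$. Suppose both chains have lag at most $k$ and induce $\phi$. Then there is a $10\epsilon$-small chain over $\U$ of lag $O(k)$ inducing $\phi$. Its end weights are the given ones with $\beta$ halved.
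\end{proposition}

\begin{proof}
Halve every $\beta$, to leave room for new indices. We construct a family of chains depending on a parameter, and take limits as it tends to $0$. Convergence is understood after conjugation by positive real diagonal matrices, which only changes weights.

Suppose $\widehat Z$ over $\U$ tends to $RS\oplus0$. By density, choose $R',S'$ over $\U$ tending to $R,S$ padded with zeros. Use the step
\[
\widehat Z=\begin{pmatrix}R'&I\end{pmatrix}\begin{pmatrix}S'\\\widehat Z-R'S'\end{pmatrix}.
\]
After a suitable scaling of the new indices, both $I$ and $\widehat Z-R'S'$ tend to $0$. So this step tends to $(R,S)$ padded with zeros. Repeat this along the real chain from each end. We obtain $5\epsilon$-small chains over $\U$ from $Z$ to $\widehat Z$ and from $Z'$ to $\widehat Z'$. The matrices $\widehat Z,\widehat Z'$ have fixed sizes, and both tend to matrices $Z^\circ\oplus0$.

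These two chains and the given one over $\U$ form a chain $(R_i,S_i)$ from $\widehat Z$ to $\widehat Z'$, of lag $h=O(k)$. Split each of its real spaces as $\M_i\oplus\N_i$, the invertible and nilpotent parts. The dimension of $\M_i$ is the size of $Z^\circ$. So the splittings at the two ends tend to the coordinate splittings, and $\widehat Z|\N_0$ and $\widehat Z'|\N_h$ tend to $0$. Since both given chains induce $\phi$, the map $R_1\cdots R_h$ on $\M_0$ tends to a power $(Z^\circ)^j$ with $|j|=O(k)$. Append $O(k)$ steps $(\widehat Z',I)$ and $(I,\widehat Z')$. We may then assume that $0\le j\le h$, that $R_1\cdots R_h$ vanishes on $\N_0$, and that $S_h\cdots S_1$ vanishes on $\N_h$.

Transport a basis along the spaces $\M_i$ so that $j$ of the steps tend to $(Z^\circ,I)$ and the others to $(I,Z^\circ)$. The basis of $\M_h$ then tends to the coordinate basis. By \eqref{norm}, these limiting steps are $6\epsilon$-small.

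For the nilpotent parts, let $\eta\to0$ with $\eta^2$ exceeding the operator norms of $\widehat Z|\N_0$ and $\widehat Z'|\N_h$. Let $\N'_i$ be the image of
\[
\N_0\oplus\N_h\to\N_i,\qquad(x,x')\mapsto\eta^{-i}xR_1\cdots R_i+\eta^{i-h}x'S_h\cdots S_{i+1},
\]
with the quotient Euclidean norm. At the two ends this is the original normed space. The maps $R_i,S_i$ preserve these images and have operator norm at most $\eta$ on them. Their dimensions are bounded independently of the parameter. So in orthonormal bases, with fixed small weights, this part of the chain has norm tending to $0$.

Every sufficiently long composable product of the $R_i,S_i$ vanishes on the nilpotent parts. Filter $\N_i/\N'_i$ by the images of the products of each length, and complete the bases in a way adapted to this filtration. Give the new vectors small weights. Scaling them by rapidly varying factors, smallest for the top layer, makes the entries in their rows as small as we wish. The other rows are zero in their columns.

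Thus the chain is $7\epsilon$-small after real changes of basis at its interior terms. Add a zero index to each interior term. By changing the sign of that basis vector, we may give the change of basis positive determinant. It is then a positive multiple of a product of elementary matrices. The multiple is absorbed in the weights, and the elementary matrices can be approximated over $\U$.
\end{proof}

\section{From a small chain to a nonnegative chain}\label{absorbsec}

Consider nonnegative matrices $X=\sm{E&b\\c&G}$ over $\U$, where $E$ has an index $0$ with $s=E(0,0)>0$. Put $\gamma=c(\cdot,0)$ and $\gamma'=b(0,\cdot)$. We say that $X$ is \emph{$j$-attached} if
\[
G^j\le(s/3)^{j-2}\gamma\gamma' .
\]

\begin{proposition}[Absorption]\label{absorb}
Let $(R_i,S_i)$ be a $10^{-5}s$-small chain over $\U$ of lag $k$ from $G$ to $G'$, with initial weights $(\alpha,\beta)$. Suppose $c=G^kc^*$ with $c^*\ge0$ over $\U$, and
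\[
b\le10^{-3}E(\cdot,0)\beta,\qquad s^kc^*\le10^{-3}\alpha E(0,\cdot).
\]
Suppose that
\[
X'=\begin{pmatrix}E&bR_1\cdots R_k\\S_k\cdots S_1c^*&G'\end{pmatrix}
\]
is nonnegative, and that $X$ and $X'$ are $j$-attached. Then they are joined by a nonnegative chain over $\U$ of lag $k+4j$.
\end{proposition}

\begin{proof}
Put $\epsilon=1/100$. Rescale and perturb the weights $(\alpha_i,\beta_i)$ so that they lie in $\U$, $\|R_i\|\le\epsilon$ and $\|S_i\|\le\epsilon s$. Let $b_i=bR_1\cdots R_i$ and $c_i=S_i\cdots S_1G^{k-i}c^*$. By \eqref{norm},
\begin{equation}\label{ports}
|b_i|\le\epsilon E(\cdot,0)\beta_i,\qquad|c_i|\le\epsilon\alpha_iE(0,\cdot).
\end{equation}
The steps $\big(I\oplus R_i,\sm{E&b_{i-1}\\c_i&S_i}\big)$ lead from $X$ to $X'$. Define $P_i$ by two row operations. First subtract $\beta_i$ times the lower rows from row $0$. Then add $\alpha_i$ times row $0$ to the lower rows. We show that conjugating the $i$th term by $P_i$ makes every factor nonnegative.

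Each factor has the form $Y=\sm{E'&b'\\c'&Z}$, where $E'\ge0$ and $y=E'(0,0)>0$. Here $\|Z\|\le\epsilon y$, and $b',c'$ satisfy the analog of \eqref{ports}. Let $(\alpha,\beta),P$ belong to its rows and $(\alpha',\beta'),P'$ to its columns. Right multiplication by $P'^{-1}$ adds column $0$ times $\beta'$ to the right columns, and then subtracts these columns times $\alpha'$ from column $0$. The upper rows of $YP'^{-1}$ are therefore nonnegative. Its row $0$, say $\rho$, is at least $(1-\epsilon)y\beta'$ on the right columns, at least $y/2$ at $0$, and unchanged elsewhere. Its lower rows equal $(0\ Z^+)+\Theta$ with $|\Theta|\le5\epsilon\alpha\rho$. So $\beta$ times the lower rows is at most $3\epsilon\rho$ in absolute value. In $PYP'^{-1}$, row $0$ is thus at least $(1-3\epsilon)\rho$, and the lower rows are at least $(1-8\epsilon)\alpha\rho$.

It remains to join $X$ to $P_0XP_0^{-1}$ in $2j$ nonnegative steps; the argument for $X'$ is the same. Choose $\kappa\in\U\cap[2/s,3/s]$. Then $\kappa\beta G\le\beta$ and $\kappa G\alpha\le\alpha$.

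For a row $a$, let $Q_a$ be the identity with $a$ added to the right part of row $0$. If $0\le a\le a'\le\beta$, then $(Q_{a'-a},Q_{a'}^{-1}XQ_a)$ is a step from $Q_a^{-1}XQ_a$ to $Q_{a'}^{-1}XQ_{a'}$. By \eqref{ports}, it is nonnegative provided that
\[
a'G\le\gamma'+sa/2 .
\]
Use the increasing sequence $0,\beta(\kappa G)^{j-1},\dots,\beta\kappa G,\beta$. For the first step, attachment gives $a'G\le(3/s)(\beta\gamma)\gamma'\le\gamma'$. For the others, $a'G=a/\kappa$.

The matrix $Q_\beta^{-1}XQ_\beta$ has lower right block $G+\gamma\beta$ and the same column $\gamma$. The right part of its row $0$ is at most $(1+\epsilon)s\beta$. The transposed step, for columns $0\le a\le a'\le\alpha$, is nonnegative provided that $(G+\gamma\beta)a'\le\gamma+sa/2$. Since $\beta a'\le1/4$, it suffices that $Ga'\le3\gamma/4+sa/2$. This holds along $0,(\kappa G)^{j-1}\alpha,\dots,\alpha$.
\end{proof}

\section{From SSE over $\U$ to SSE over $\U_+$}\label{mainsec}

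The \emph{cross ratios} of a positive matrix $P$ are the numbers
\[
P(i,j)P(i',j')/\big(P(i,j')P(i',j)\big).
\]

\begin{theorem}\label{main}
Let $A,B$ be nonnegative matrices over $\U$ of index at most $\ell$, with positive trace and spectral radius $\lambda$, such that $A^\ell,B^\ell>0$. Suppose they are joined by a chain $(R_i,S_i)$ over $\U$ of lag $\ell$ whose products $\mathsf R=R_1\cdots R_\ell$ and $\mathsf S=S_\ell\cdots S_1$ are nonnegative. Let $K\ge16$ be an upper bound for $\ell$, the sizes of $A$ and $B$, $\lambda/\operatorname{tr}A$, and the cross ratios of $A^\ell$ and $B^\ell$.

Then $A$ and $B$ are SSE over $\U_+$ with lag $O(\ell\log^*K)$.
\end{theorem}

\begin{remark}\label{padding}
Any chain between primitive matrices of positive trace can be lengthened to satisfy these hypotheses. Add many steps $(A,I)$ and $(I,A)$. By Perron's theorem the products are then both positive or both negative, and in the second case we negate $R_1$ and $S_1$.
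\end{remark}

After scaling and positive diagonal conjugation, $A,B,\mathsf R,\mathsf S$ are stochastic. All estimates in this section are made in that normalization, while the operations are performed on the original matrices over $\U$. Both $A$ and $B$ have a diagonal entry of at least $K^{-2}$; call its index $0$.

For $W\in\{A,B\}$ put $T^j_{WW}=W^j$. For $j\ge\ell$ put $T^j_{AB}=A^j\mathsf R$ and $T^j_{BA}=B^{j-\ell}\mathsf S$. Then $T^i_{WW'}T^j_{W'W''}=T^{i+j}_{WW''}$. If $j\ge2\ell$, the rows of $T^j_{WW'}$ are convex combinations of rows of $W'^\ell$. Hence
\begin{equation}\label{rows}
\parbox{0.85\textwidth}{for fixed $W'$, all rows of all $T^j_{WW'}$ with $j\ge2\ell$ agree entrywise within a factor $K$, and their entries in column $0$ are at least $K^{-2\ell-1}$.}
\end{equation}

A \emph{scalar graph} is a polynomial matrix $Y$ over $\U_+$. Give each vertex a \emph{type}, $A$ or $B$, so that edges between different types have length at least $\ell$. Define $Y[T]$ by replacing each edge $wt^j$ from type $W$ to type $W'$ with the block $wt^jT^j_{WW'}$. Splitting, elimination and delay in $Y$ induce the same operations in $Y[T]$.

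Choose $u,u'\in\U\cap[1/3,2/3]$ with sum $1$, and put $y=ut$, $y'=u't$. Split $(t)$ to $\sm{y'&y\\y'&y}$. Delay by $2\ell$ the edge entering the second vertex, and then the edge leaving it. This gives
\[
Y_0=\begin{pmatrix}y'\sum_{i=0}^{4\ell}y^i&y^{2\ell+1}\\y^{2\ell}y'&y\end{pmatrix}.
\]
If both vertices have type $W$, then $Y_0[T]\sim_\ell W$. So it suffices to change the type of one vertex $v$ of $Y_0$, while the other vertex $h$ keeps its type $W_0$.

Let $L$ be the power of $2$ with $4\ell+1<L\le8\ell+2$. Let $m$ be an integer with
\[
\exp\exp\exp(K^C)\le m\le2\exp\exp\exp(K^C),
\]
where $C$ is a large constant. Thus $\log^*m=O(\log^*K)$, and quantities $K^{O(\ell)}$ are negligible against $m$.

\begin{lemma}\label{markers}
For some $d=O(\ell\log^*K)$ there is a scalar graph $Y_1$, with vertex $h$ and further vertices called \emph{marked} and \emph{cyclic}, as follows. Its edges have length $O(d)$ and weight between $m^{-O(d)}$ and $m^{O(d)}$, and:
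\begin{enumerate}
\item $Y_0[T]\sim_dY_1[T]$ when the marked and cyclic vertices have the type of $v$.
\item The edges between cyclic vertices have length $1$ and weight in $[1/(4m),1/m]$. They form disjoint cycles of lengths $p<L$. The number $N_p$ of cycles of length $p$ satisfies $m-1\le N_p\le(2m)^p$.
\item Every other edge at a marked or cyclic vertex has length greater than $2\ell$.
\item Every marked vertex has edges to and from $h$. Every cyclic vertex has an edge to $h$ of length $d_1$ and an edge from $h$ of length $d_2$, with $d_1,d_2$ independent of the vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide the loops at $v$ into edges of length one with weights $u,u'$. Split each of these into $m$ parallel edges with weights in $\U\cap[1/(4m),1/m]$. Call the resulting graph $\Gamma$. It has at most $(2m)^p$ closed paths of length $p$, and at least $m-1$ periodic orbits of least period $p$.

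In a bi-infinite path $x$ of $\Gamma$, call position $i$ \emph{periodic} if the word $x_{[i-L,i+L]}$ has a period less than $L$. At nonperiodic positions less than $L$ apart these words differ. Begin by marking all nonperiodic positions, and thin the marks in stages $j=0,\dots,\log_2L-1$. Suppose the marks are $2^j$-separated. Link those at distance less than $2^{j+1}$. The links form disjoint paths. Color them by applying Lemma \ref{color} to the words just described, padding at the ends of paths with a dummy letter. Keep a maximal independent set, chosen greedily in the order of the nine colors. This stage looks a distance $O(2^j\log^*m)$.

The final marks are $L$-separated and nonperiodic, and every nonperiodic position is within $2L$ of one. They are determined by a rule of radius $d=O(L\log^*m)$; take $d\ge10L$. We also use the theorem of Fine and Wilf \cite{FW}: a word of length at least $p+q$ with periods $p,q$ has period $\gcd(p,q)$. It shows that an interval of periodic positions, extended by $L$ on each side, has a single period less than $L$.

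Split the vertices of $\Gamma$ so that a state records the last $4d+1$ edges since entry from $h$, and the time since entry, capped at $6d$. This takes $6d$ steps, each adding one unit of memory. Among the states at the cap, call one \emph{marked} if the middle of its word is marked, and \emph{cyclic} if its word has a period less than $L$. Eliminate all other states of $\Gamma$. This is allowed, since a long stretch without marks contains a cyclic state. We obtain $Y_1$, and (1) holds.

In the word of a cyclic state, the positions within $2d-L$ of the middle are periodic, hence unmarked. So a path between cyclic states which meets no marked state sees only periodic positions, and follows a cycle. This gives (2) and (3).

From a marked state we can reach $v$, and leave to $h$, in fewer than $L$ edges of $\Gamma$. From a cyclic state, take an edge parallel to that of the cycle, and continue so as to be at $v$ after exactly $d$ edges. Neither path meets a marked or cyclic state. Finally, every state at the cap can be reached from $h$ at the moment the cap is attained, by first using a loop of length one at $v$. This gives (4).
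\end{proof}

Let $\Omega$ be the weighted permutation matrix on the cyclic vertices, and put $G_W=\Omega\otimes W$.

\begin{lemma}\label{gadget}
There is a $10^{-7}K^{-2}$-small chain over $\U$ from $G_A$ to $G_B$, of lag $k=O(\ell\log^*K)$, inducing $I\otimes\mathsf R$. The entries of its initial weights lie between $m^{-O(\ell)}$ and $m^{O(\ell)}$.
\end{lemma}

\begin{proof}
Fix $p<L$, and put $q=\lceil\ell/p\rceil$ and $N=N_p$. Let $\Delta$ list the products of the weights around the cycles of length $p$. Its entries are at most $2^p/N$. We first join $A^p\otimes\Delta$ to $B^p\otimes\Delta$.

Grouping the given steps $p$ at a time gives a chain over $\U$ of lag $q$ from $A^p$ to $B^p$, inducing $\mathsf R$. We also need a real chain with sizes and entries $K^{O(1)}$. Put $\mathsf S'=\mathsf SA^{pq-\ell}$. For $0\le i\le q$, take the space of pairs of rows $(x,x')$, modulo all pairs
\[
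\big(xA^{p(q-i)},-x\mathsf R\big)\quad\text{and}\quad\big(-x'\mathsf S',x'B^{pi}\big),
\]
with the quotient Euclidean norm. The maps $(x,x')\mapsto(x,x'B^p)$ forward and $(x,x')\mapsto(xA^p,x')$ backward form a chain. Its ends are identified with $A^p$ and $B^p$ by $x+x'\mathsf S'$ and $x\mathsf R+x'$. It induces $\mathsf R$, and is bounded as required in orthonormal bases.

Next, restriction to the row spaces of $A^{pi}$, $i\le q$, gives a bounded chain from $A^p$ to an invertible matrix $T$. We may take all diagonal entries of $T$ but one to be zero, by the following quantitative form of an argument of Fillmore \cite{Fi}. Assume $T$ is not $1\times1$. It has the eigenvalue $1$, and its other eigenvalues have modulus at most $(1-1/K)^{1/\ell}$, because the rows of $A^\ell$ agree within a factor $K$. So $T$ is at distance at least $K^{-O(1)}$ from the scalars. Hence some unit vector $e_0$ has $e_0T$ at distance at least $K^{-O(1)}$ from $\R e_0$. Complete $e_0$ to a basis of condition number $K^{O(1)}$ with $e_0T=\sum_{i\ge1}e_i$. Then replace $e_i$ by $e_i-T(i,i)e_0$ for $i\ge1$.

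The matrix $T$ has an admissible coloring with all colors distinct. The constant coloring $0$ is admissible for $A^p$ and $B^p$. Their trace is at least $K^{-2p}$. Apply Propositions \ref{good} and \ref{small} to the real chains from $A^p$ to $T$ and from $T$ through $A^p$ to $B^p$. Our choice of $m$ makes $N$ large enough. Proposition \ref{transfer} then gives a $10N^{-1/20}$-small chain over $\U$ from $A^p\otimes\Delta$ to $B^p\otimes\Delta$. It has lag $O(q\log^*K)$ and induces $\mathsf R\otimes I$.

The part of $G_W$ on the cycles of length $p$ is a cyclic block matrix $\operatorname{cyc}(Z_1,\dots,Z_p)$, with $Z_i$ going from block $i$ to block $i+1$. Each $Z_i$ has norm at most $K/m$ for constant weights. If $Z_i=RS$, one step \emph{pushes} $R$ across block $i$: it replaces $Z_{i-1},Z_i$ by $Z_{i-1}R,S$. Its first factor is $R$ on block $i$ and $I$ elsewhere. Put $\eta=K^{-20}$. If $\|R\|\le1$, and $S$ and the other blocks have norm at most $\eta$, this step is $p^2\eta$-small.

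Push with $S=I$ across blocks $p,\dots,2$, rescaling so that each new identity block has norm $\eta$. By \eqref{norm} these conditions hold, and we reach $\operatorname{cyc}(W^p\otimes\Delta,I,\dots,I)$. Each step $(R,S)$ of the small chain above can be rescaled to have $\|R\|=1$ and $\|S\|\le\eta^p$. It is carried out by pushing $R$ across blocks $1,p,\dots,2$, and again the conditions hold. The total lag is $O(pq\log^*K)=O(\ell\log^*K)$. A map preserving the blocks is determined on eventual ranges by its first block, so the induced map is $I\otimes\mathsf R$.

Pad with steps $(G,I)$ and $(I,G)$ until the lags and the powers of $t$ agree for all $p$. The direct sum is $L^4\eta$-small, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start from $Y_1[T]$ and proceed in four stages. Put $M=C'(d+k)$, with $C'$ a large constant. The constants in the exponents $O(d)$ below do not depend on $C'$. Each stage costs lag $O(M)$.

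\emph{Stage 1: the marked vertices.} Let them have type $W$. By Lemma \ref{markers}(3), their rows have the left factor $t^\ell T^\ell_{WW_0}$. Move it to their columns by Lemma \ref{polystep}. The result does not depend on their type. So we may give them type $W_0$, and only the cyclic vertices remain to be changed.

\emph{Stage 2: edges of many lengths.} Split $h$ by outgoing edges. The first copy gets the fraction $u$ of each edge not going to a cyclic vertex, and the second copy $h^*$ gets the rest. Split the first copy by incoming edges in the same way. This produces a vertex $h^\circ$ which has no edge to or from a cyclic vertex. Call the remaining noncyclic vertices \emph{ordinary}. Each has edges to and from $h^\circ$. Among $h^\circ$ and $h^*$ all four edges of length one are present, with weights at least $1/27$.

Delay by $4M$, along this loop at $h^\circ$, all edges entering $h^\circ$ from other vertices. The bypass joins any two ordinary vertices by edges of every length from $O(d)$ to $4M$, with weights at least $m^{-O(d)}27^{-4M}$. It also gives $h^*$ loops of every length $j\le4M$, with weight at least $27^{-j}$. We call these the \emph{spare} edges.

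Now delay by $M$ all edges entering the cycles, and then all edges leaving them. The bypasses join ordinary vertices, so they do not depend on the type $W$ of the cycles. Write $G=G_W$. The coefficients of the entering and leaving edges have the forms $\tilde bG^M$ and $G^M\tilde c$, and their lengths lie between $M$ and $M+O(d)$.

\emph{Stage 3: short edges.} Let $0$ be the distinguished index in the block of $h^*$. Its loop of length one has weight $s\ge1/(27K^2)$. Let $a$ be the column with block $T^{2\ell}_{WW_0}(\cdot,0)$ at every cyclic vertex, and $a'$ the row with blocks $T^{2\ell}_{W_0W}(0,\cdot)$. Choose $\delta\in\U$ whose normalized value is within a factor $2$ of $m^{-4M}$, and put
\[
\gamma=\delta G^Ma,\qquad\gamma'=\delta a'G^M .
\]
We introduce edges $t\gamma$ to $0$ and $t\gamma'$ from $0$, by running Lemma \ref{delay} backward twice.

To introduce $t\gamma$, let $j=M+d_1-1$. We must subtract $t^{j+1}G^j\gamma$ from the edges to $0$ provided by Lemma \ref{markers}(4). This is possible because $\delta G^ja\le2m^{-4M}\one$, while the corresponding column $\tilde c$ is at least $m^{-O(d)}\one$. We must also subtract the bypass. It consists of edges from ordinary indices to $0$, of lengths between $M$ and $3M$ and weights at most $\delta m^{O(d)}$. By \eqref{rows}, it uses less than a tenth of the spare edges.

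The edge $t\gamma'$ is introduced in the same way, with $j=M+d_2-1$. Here \eqref{rows} compares each subtracted row with the row from which it is taken. The bypass now also contains loops at $0$ of lengths $2,\dots,j+1$ and weight at most $\delta^2m^{O(d)}$. These use less than a tenth of the spare loops. Both bypasses are independent of $W$, because the matrices $T^j$ multiply.

\emph{Stage 4: absorption.} For each ordinary index $e$ and each length $j>1$ of an edge entering the cycles, add a vertex, with an edge of length $j-1$ and weight $1$ from $e$. Route through it the edges of length $j$ from $e$ to the cycles, and a fixed fraction, between $1/10$ and $1/5$, of the spare edge of length $j$ from $e$ to $0$. Do the transposed construction for the leaving edges, and subdivide all remaining long edges. We obtain a realization
\[
X_W=\begin{pmatrix}E&\tilde b_WG_W^M\\G_W^M\tilde c_W&G_W\end{pmatrix},
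\]
where $E$ is independent of $W$, the matrices $\tilde b_W,\tilde c_W$ are nonnegative, and
\[
\tilde b_B=\tilde b_A(I\otimes\mathsf R),\qquad\tilde c_A=(I\otimes\mathsf R)\tilde c_B .
\]

Apply Proposition \ref{absorb} to $X_A$ and the chain of Lemma \ref{gadget}, with $c^*=G_A^{M-k}\tilde c_A$. The row sums of $G_A$ are at most $1/m$. By \eqref{rows}, each entry of $b$ or $c^*$ is therefore at most $m^{O(d)+k-M}27^{4M}$ times the corresponding entry of $E(\cdot,0)$ or $E(0,\cdot)$. This is at most $m^{-M/2}$, so the two inequalities required there hold.

The chain induces $G_A^i(I\otimes\mathsf R)$ exactly, for some $i$ with $|i|=O(k)$. Since $M$ is much larger than $k+\ell$, the off-diagonal blocks lie in the eventual row and column ranges. Hence
\[
X'=\begin{pmatrix}E&\tilde b_BG_B^{M+i}\\G_B^{M-i}\tilde c_B&G_B\end{pmatrix}\ge0 .
\]
In both $X_A$ and $X'$, the column to $0$ is at least $m^{-O(M)}\one$, and the row from $0$ is at least $m^{-O(M)}a'$. By \eqref{rows}, $G^j\le Km^{-j}\one a'$ for $j\ge2\ell$. So both matrices are $j$-attached for some $j=O(M)$. Proposition \ref{absorb} gives $X_A\sim_MX'$. Finally, $|i|$ nonnegative steps with a factor $I\oplus G_B$ join $X'$ to $X_B$. As $M=O(\ell\log^*K)$, the theorem follows.
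\end{proof}

\section{The case of one nonzero eigenvalue}\label{onesec}

\begin{theorem}\label{rankone}
Let $A,B$ be nonnegative matrices over $\U$, not nilpotent, of size at most $n$. Suppose $A^\ell$ and $B^\ell$ have rank one, and $A,B$ are SSE over $\U$ with lag at most $\ell$. Then they are SSE over $\U_+$ with lag $O(\ell\log^*(n\ell))$.
\end{theorem}

\begin{proof}
Write $A^\ell=xy$ with nonnegative eigenvectors $x,y$. No edge leaves the set of indices where $x$ vanishes, and that set carries no path of length $\ell$. Remove it in at most $\ell$ rounds of deleting zero rows. Treat $y$ similarly, and then $B$. We may now assume $A^\ell,B^\ell>0$, with a chain of lag at most $5\ell$.

Add $\ell$ steps $(A,I)$ and $\ell$ steps $(I,A)$. Each of the two products is then a nonzero multiple of the product of two Perron vectors. After the sign change of Remark \ref{padding}, both are positive. All cross ratios equal $1$, and $\operatorname{tr}A=\lambda$. Apply Theorem \ref{main} with $K=\max(16,n,7\ell)$.
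\end{proof}

\begin{corollary}\label{pid}
Let $\U$ be a principal ideal domain, for example a field. Let $A$ be a nonnegative $n\times n$ matrix over $\U$ with a nonzero eigenvalue $\lambda$, such that $A^k$ has rank one. Then $A$ is SSE over $\U_+$ to $(\lambda)$ with lag $O(k\log^*n)$.
\end{corollary}

\begin{proof}
We may assume $k\le n$. The modules $\U^nA^i$ are free. Multiplication by $A$ and inclusion between consecutive ones give a chain of lag $k$ from $A$ to $(\lambda)$.
\end{proof}

\section{A lower bound for the lag}\label{lowersec}

\begin{theorem}\label{lower}
Let $\ell\ge2$ and $n\ge\ell^\ell$. There is a nonnegative integer matrix $A$ of size at most $n$, with $A^\ell$ of rank one, which is SSE over $\mathbb Z$ with lag $\ell$ to a positive matrix $(\lambda)$, and for which every SSE over $\R_+$ to $(\lambda)$ has lag at least
\[
\lfloor\ell/2\rfloor\big(\log^*n-O(1)\big).
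\]
For $\ell=2$ the matrix $A$ is positive.
\end{theorem}

A process is an \emph{$r$-block factor} if it has the law of $f(\xi_j,\dots,\xi_{j+r-1})$, $j\in\mathbb Z$, with the $\xi_j$ independent and identically distributed.

\begin{lemma}\label{block}
If a primitive stochastic matrix $P$ is SSE over $\R_+$ to $(1)$ with lag $r$, then its stationary Markov chain is an $r$-block factor.
\end{lemma}

\begin{proof}
Put $x_r=1$ and $x_{i-1}=R_ix_i$. Then $S_ix_{i-1}=x_i$, and $x_0$ is a positive constant vector. Restrict each index set to the support of $x_i$, and conjugate by $x_i$. All $R_i,S_i$ are now stochastic.

Given a stationary chain $(Y_j)$ for $S_iR_i$, choose the $X_j$ independently, with $X_j=x$ having probability proportional to $S_i(Y_j,x)R_i(x,Y_{j+1})$. Then $(X_j)$ is a stationary chain for $R_iS_i$. Start from the constant chain and do this $r$ times. The first use gives an independent sequence, and each later use widens the window by one.
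\end{proof}

The next lemma is essentially that of \cite{Li,Na}.

\begin{lemma}\label{linial}
Fix $q\geq2$. If an $r$-block factor takes $q$ values, and consecutive values agree with probability at most $\epsilon$, then $r\ge\log^*(1/\epsilon)-C_q$.
\end{lemma}

\begin{proof}
Let $g(\xi_1,\dots,\xi_{r-1})$ be the set of values which $f(\xi_1,\dots,\xi_r)$ takes with conditional probability at least $\sqrt\epsilon$. Suppose $g(\xi_1,\dots,\xi_{r-1})=g(\xi_2,\dots,\xi_r)$. Then $f(\xi_1,\dots,\xi_r)$ is outside the first set, or inside the second. These events have probabilities at most $q\sqrt\epsilon$ and $\sqrt\epsilon$. So $(r,q,\epsilon)$ may be replaced by $(r-1,2^q,(q+1)\sqrt\epsilon)$.

A $0$-block factor is constant. With $q_0=q$ and $q_{i+1}=2^{q_i}$, we therefore get $1/\epsilon\le\prod_{i<r}(q_i+1)^{2^{i+1}}\le q_r^{2^{r+1}}$.
\end{proof}

Below, $J$ denotes a square matrix with all entries $1$.

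\begin{lemma}\label{squarezero}
For $h\ge2$, the $2^h\times2^h$ matrix $J-I$ is a sum of twelve integer matrices $\Delta_a$ with $\Delta_a^2=0$ and entries at most $2$ in absolute value.
\end{lemma}

\begin{proof}
Using $2\times2$ tensor factors, put $H=\sm{1&-1\\-1&1}$ and $H_j=I^{\otimes(j-1)}\otimes H\otimes J^{\otimes(h-j)}$. Since $J-H$ and $H-I$ have zero diagonal, each of $J^{\otimes h}-H_1$ and $H_h-I^{\otimes h}$ is a sum of two matrices of the required kind. Next,
\[
H\otimes J-I\otimes H=Y+Y^{\mathsf T}+Y'+Y'^{\mathsf T},
\]
where $Y=(e_1-e_3)(e_2-e_4)^{\mathsf T}$ and $Y'=(e_1-e_4)(e_2-e_3)^{\mathsf T}$. Each of these four matrices has square zero, zero diagonal, and zero row and column sums. This splits $H_j-H_{j+1}$ into four terms. Sum each term over the even $j<h$, and separately over the odd $j<h$. Within each of the eight sums, the terms have disjoint supports and all their products vanish.
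\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $q$ be a large fixed power of $2$. Divide the nontrivial characters of the group $(\mathbb Z/2)^{\log_2q}$ at random into twelve classes. Let $M_a(x,y)$ be the average of the characters of class $a$ at $x+y$. These rational matrices have unit diagonal and zero row and column sums, and $M_aM_b=0$ for $a\ne b$. By Hoeffding's inequality, we can arrange that their off-diagonal entries are at most $1/48$ in absolute value.

Put $Q=\sum_aM_a\otimes\Delta_a$, so that $Q^2=QJ=JQ=0$, and define
\[
P=\frac{J-(1-2^{-h})Q}{q2^h}.
\]
The \emph{color} of a state is its first coordinate. Between states of different colors the numerator is at least $1/2$. Within one color it is $1$ on the diagonal and $2^{-h}$ elsewhere. So $P$ is positive and doubly stochastic, $P^2$ has rank one, and consecutive colors agree with probability at most $2^{-h}$.

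Put $k=\lfloor\ell/2\rfloor$, and take $h$ maximal with $(q2^h)^k\le n$. Since $n^{1/k}\ge k$, we have $\log^*(2^h)\ge\log^*n-O(1)$. If no $h\ge2$ is available, then $n$ is bounded and $A=(1)$ will do. Interleave $k$ independent copies of the chain: the state $(x_1,\dots,x_k)$ moves to $(x_2,\dots,x_k,x)$ with probability $P(x_1,x)$. Let $A$ be this transition matrix multiplied by a common denominator $\lambda$. Then $A^{2k}$ has rank one. The proof of Corollary \ref{pid} gives the chain over $\mathbb Z$.

Suppose $A$ is SSE over $\R_+$ to $(\lambda)$ with lag $r$. By Lemma \ref{block}, the interleaved chain is an $r$-block factor. Observe the color of $x_1$ at the multiples of $k$, and group the independent variables $k$ at a time. We see the colors of the chain $P$ as an $\lceil r/k\rceil$-block factor. Lemma \ref{linial} gives $\lceil r/k\rceil\ge\log^*n-O(1)$.
\end{proof}

A step changes the index by at most one, so a matrix of index $\ell$ needs lag at least $\ell$ to reach $(\lambda)$. With Theorem \ref{lower}, this shows that the worst lag in Theorem \ref{rankone} has order exactly $\ell\log^*n$ whenever $\ell\ge2$ and $n\ge\ell^\ell$. For $\ell<n<\ell^\ell$ we know only that it lies between constant multiples of $\ell$ and $\ell\log^*\ell$.

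\begin{problem}\label{gap}
Is the factor $\log^*n$ in Corollary \ref{pid} needed when $n$ is bounded by a polynomial in $k$?
\end{problem}

\end{document}
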